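\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\uu}{\underline u}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}

\title[The Monge-Amp\`ere equation on convex polytopes]{Second order expansions and optimal $C^{2,\alpha}$ estimates for the Monge-Amp\`ere equation on convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the second order behavior of the solution to the Dirichlet problem for $\det D^2u=f$ at every boundary point of an arbitrary convex polytope in $\R^n$, assuming that there is a $C^1$ subsolution different from $u$. The quadratic blow-up is unique. It is the largest solution of the frozen problem in the tangent cone, and in general it is not a polynomial. We determine the sharp exponent of convergence and, as an application, the optimal exponent for global $C^{2,\alpha}$ regularity.
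\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This paper describes the convex solution $u\in C(\ov\Om)$ of
\begin{equation}\label{DP}
\det D^2u=f\quad\text{in }\Om,\qquad u=\varphi\quad\text{on }\p\Om,
\end{equation}
to second order at every boundary point, when $f>0$ and $\Om\subset\R^n$, $n\ge2$, is an arbitrary bounded convex polytope.

For smooth uniformly convex domains, regularity up to the boundary goes back to Ivochkina \cite{I}, Krylov \cite{K} and Caffarelli-Nirenberg-Spruck \cite{CNS}. H\"older right hand sides were treated by Trudinger-Wang \cite{TW} and Savin \cite{S}. Guan-Spruck \cite{GS} and Guan \cite{G} replaced convexity of the domain by the existence of a subsolution.

For convex polygons, Le and Savin \cite[Theorem 1.1]{LS} proved that $u\in C^{2,\alpha}(\ov\Om)$ for some $\alpha>0$ if there is a strict subsolution in $C^2(\ov\Om)$. They also observed that this fails for the cube in $\R^3$, with $\varphi=|x|^2/2$ and constant $f<1$. Higher order expansions at a planar corner were found by Huang and Shen \cite{HS1} for constant $f$ and quadratic $\varphi$.

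The strongest results known to us in higher dimensions are also due to Huang and Shen \cite{HS2}. Call the closed faces of dimension $n-1$ and $n-2$ \emph{facets} and \emph{ridges}. Let $\Gamma$ be the union of the ridges and $\Gamma'$ the union of the faces of dimension at most $n-3$. Given a subsolution in $C^2(\ov\Om)$, they show that $u\in C^{1,1}(\ov\Om)\cap C^2(\ov\Om\setminus\Gamma')$. They obtain $u\in C^2(\ov\Om)$ if, on $\Gamma'$, $\det D^2\varphi=f$ and no dihedral angle is obtuse in the metric $D^2\varphi$. Under further strictness assumptions they obtain $u\in C^{2,\alpha}(\ov\Om)$ for some $\alpha>0$. These conditions force $\Om$ to be a simple polytope, and they fail for generic data when $n\ge 3$. Without them, the results of \cite{HS2} say only that $D^2u$ is bounded near $\Gamma'$.

Our first two theorems need no condition on the polytope or its angles and no compatibility between $f$ and $\varphi$. Throughout we assume that, for some $\beta\in(0,1)$ and $\mu>0$,
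\begin{equation}\label{data}
0<f\in C^\beta(\ov\Om),\qquad \varphi\in C^{2,\beta}(\ov\Om),\qquad
\varphi_{\tau\tau}\ge\mu\ \text{ on each facet, for unit tangent vectors }\tau .
\end{equation}
The last condition is automatic if there is a $C^{1,1}$ subsolution. By the \emph{data} we mean $\Om$, $\beta$, $\mu$, $\min f$, $\|f\|_{C^\beta}$ and $\|\varphi\|_{C^{2,\beta}}$. A \emph{subsolution} is a convex function $\uu\in C^1(\ov\Om)\cap C^2(\Om)$ with $\det D^2\uu\ge f$ in $\Om$ and $\uu=\varphi$ on $\p\Om$. We write $d(x)=\dist(x,\Gamma)$. For $y\in\Gamma$, we let $V_y$ be the open tangent cone of $\Om$ at $y$, with vertex $0$, and
$$\ell_y(x):=\varphi(y)+\nabla\varphi(y)\cdot(x-y),\qquad q_y(x):=\tfrac12\,x\cdot D^2\varphi(y)x .$$

By a \emph{cone} we mean an open convex polyhedral cone $V$ with vertex $0$ and at least two facets. Let $q$ be a quadratic form that is positive definite on the hyperplane of each facet, and let $f_0>0$. We denote by $\cS(V,q,f_0)$ the class of convex functions $v\in C(\ov V)$ such that
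\begin{equation}\label{cone}
\det D^2v=f_0\ \text{ in }V,\qquad v=q\ \text{ on }\p V,
\end{equation}
and $v$ lies above the tangent plane of $q$ at each point of each ridge of $V$. The last requirement excludes conical singularities. We will see that, when a subsolution exists, $\cS(V_y,q_y,f(y))$ has a largest element $H_y$, which is homogeneous of degree $2$. It depends only on $V_y$, $f(y)$ and $D^2\varphi(y)$.

Our first result extends the theorem of Le and Savin to all dimensions and all convex polytopes.

\begin{thm}\label{T1}
Let $\Om\subset\R^n$ be a bounded convex polytope and let $u$ solve \eqref{DP}, with \eqref{data}. Assume that there is a subsolution with $\det D^2\uu\ge f+\delta$ in $\Om\cap\{d<\delta\}$, for some $\delta\in(0,1)$. For $y\in\Gamma$, let $R_y$ be the minimum of $\delta/2$ and the distance from $y$ to the facets not containing $y$. Then
\begin{equation}\label{hess}
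|D^2u(x)-D^2H_y(x-y)|\le C\Big(\frac{|x-y|}{R_y}\Big)^{\alpha}\qquad\text{for all }y\in\Gamma,\ x\in\Om\cap B_{R_y}(y).
\end{equation}
The constants $\alpha>0$ and $C$ depend only on the data and $\delta$.
\end{thm}

For $n=2$ each $H_y$ is a quadratic form, and we recover \cite[Theorem 1.1]{LS} with a $C^1$ subsolution. At a vertex of the cube above, $H_y$ is not a polynomial. There \eqref{hess} says that $D^2u$ converges along rays, at a uniform H\"older rate, to a limit that depends on the ray.

The second result removes strictness and identifies the sharp exponent. Write $L_v:=v^{ij}\p_{ij}$, where $(v^{ij})=(D^2v)^{-1}$. If $v\in\cS(V,q,f_0)$ is homogeneous of degree $2$, the problem
$$L_vh=0,\quad h>0\quad\text{in }V,\qquad h=0\quad\text{on }\p V$$
has a solution that is unique up to a factor and homogeneous (Lemma \ref{pos}). We call its degree $\gamma(v)$, and put $\gamma_y:=\gamma(H_y)$.

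\begin{thm}\label{T2}
Let $u$ solve \eqref{DP}, with \eqref{data}, and assume that a subsolution $\uu$ exists. Then $\|u\|_{C^{1,1}(\ov\Om)}$ is bounded in terms of the data. If $\uu\not\equiv u$, then for every $y\in\Gamma$ we have $\gamma_y\ge2$ and
\begin{equation}\label{exp}
u(x)=\ell_y(x)+H_y(x-y)+o(|x-y|^2).
\end{equation}
In this case the following also hold.
\begin{itemize}
\item[(i)] The remainder in \eqref{exp} is $O(|x-y|^{2+\alpha})$ whenever $0<\alpha\le\beta$ and $\alpha<\gamma_y-2$. In the setting of Theorem \ref{T1} we have $\gamma_y>2$, and \eqref{hess} holds for all these $\alpha$, with $C$ depending also on $\alpha$, $y$ and $u$.
\item[(ii)] The threshold $\gamma_y-2$ is sharp. Let $0\le\chi\in C_c^\infty(\Om)$, $\chi\not\equiv0$, and let $u^t$ solve \eqref{DP} with right hand side $f-t\chi>0$, $t\ge0$. If $\alpha>\gamma_y-2$, then the remainder for $u^t$ is $O(|x-y|^{2+\alpha})$ for at most one $t$.
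\end{itemize}
\end{thm}

\begin{rem}
If $u\in C^{1,1}(\ov\Om)$, then $u$ is itself a subsolution, so a subsolution is necessary for the first assertion. The hypothesis $\uu\not\equiv u$ cannot be dropped from \eqref{exp}. On the unit square, $u=|x|^2/2-bx_1x_2$ with $0<b<1$ has $H_0=|x|^2/2+bx_1x_2$. We do not study the blow-ups when $u$ is the only subsolution, and we give no rate when $\gamma_y=2$.
\end{rem}

We turn to global regularity. Let $G=F_1\cap F_2$ be a ridge with Euclidean dihedral angle $\theta_G^0$. When a subsolution exists, we can define $\theta_G(y)\in(0,\pi/2]$ for $y\in G$ by
\begin{equation}\label{angle}
\sin^2\theta_G(y)=\sin^2\theta^0_G\;\frac{f\,\det D^2_G\varphi}{\det D^2_{F_1}\varphi\,\det D^2_{F_2}\varphi}(y).
\end{equation}
Here $D^2_E$ is the Hessian along the face $E$, and $\det D^2_G\varphi=1$ if $n=2$. For $y\in G\setminus\Gamma'$ we have $\gamma_y=\pi/\theta_G(y)$; see Lemma \ref{wedge}.

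\begin{thm}\label{T3}
Let $u$ solve \eqref{DP}, with \eqref{data}.
\begin{itemize}
\item[(i)] Suppose there is a subsolution $\uu\not\equiv u$. Then $u\in C^2(\ov\Om)$ if and only if, at each $y\in\Gamma'$, the matrix $D^2\varphi(y)$ is positive definite with determinant $f(y)$ and no dihedral angle of $V_y$ is obtuse in this metric. In that case the angle along $G$ in the metric $D^2u(y)$ is $\theta_G(y)$.
\item[(ii)] Suppose $u\in C^2(\ov\Om)$. Let $\theta$ be the largest dihedral angle of $V_y$ in the metric $D^2u(y)$, over all $y\in\Gamma$. If $\theta<\pi/2$ and $\beta\ne\pi/\theta-2$, then
$$u\in C^{2,\alpha}(\ov\Om)\qquad\text{with}\qquad\alpha=\min\Big\{\beta,\ \frac\pi\theta-2\Big\}.$$
If $\beta=\pi/\theta-2$, then $u\in C^{2,\alpha}(\ov\Om)$ for all $\alpha<\beta$.
\item[(iii)] If the hypotheses of both {\rm(i)} and {\rm(ii)} hold and $\pi/\theta-2<\alpha\le1$, then at most one of the functions $u^t$ of Theorem \ref{T2} belongs to $C^{2,\alpha}(\ov\Om)$.
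\end{itemize}
\end{thm}

For subsolutions in $C^2(\ov\Om)$, the criterion in (i) is due to Huang and Shen \cite{HS2}. Parts (ii) and (iii) replace the unspecified exponents of \cite[Theorem 1.1]{LS} and \cite[Theorem 1.2]{HS2} by the optimal one, endpoint included. The number $\pi/\theta$ already appears in the planar expansions of \cite{HS1}. As an example, take a regular tetrahedron, $\varphi=|x|^2/2$, and a smooth $f\not\equiv1$ with $0<f\le1$ and $f=1$ at the vertices. The optimal exponent is then $\pi/\arccos(1/3)-2=0.552\ldots$

The proofs rest on a rigidity theorem for global solutions.

\begin{thm}\label{T4}
If $\cS=\cS(V,q,f_0)$ is not empty, then it has a largest element $H$, which is homogeneous of degree $2$. Moreover:
\begin{itemize}
\item[(i)] If $\gamma(H)\le2$, then $\cS=\{H\}$.
\item[(ii)] If $v\in\cS$ is homogeneous of degree $2$ and $\gamma(v)\ge2$, then $v=H$.
\item[(iii)] If $v\in\cS$ lies above an element of $\cS(V,q,f_1)$ with $f_1>f_0$, then $v=H$.
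\end{itemize}
\end{thm}

For the quadrant this follows from the classification in \cite[Theorem 1.3]{LS}, and $H$ is the polynomial $P_c^+$ of that paper. Liouville theorems in cones with a quadratic limit are proved in \cite[Section 3]{HS2}.

The works \cite{LS,HS2} compare $u$ with quadratic polynomials. We linearize instead at $u$ and at $H_y$, although the coefficients may then be discontinuous on $\Gamma$. By concavity, $u-\uu$ is a positive supersolution that decays at least quadratically. If $u$ stayed away from $H_y$ at all small scales, a blow-up of $H_y-u$ would be a subsolution of exactly quadratic size. The boundary Harnack principle shows that these two facts are incompatible. We use that principle to produce homogeneous solutions and monotone quotients in a classical way; compare Armstrong-Sirakov-Smart \cite{ASS}.

Section \ref{S2} contains the $C^{1,1}$ estimate and the construction of $H$. Section \ref{S3} gives pointwise $C^{2,\alpha}$ estimates near a homogeneous solution. Theorem \ref{T4} is proved in Section \ref{S4}, and Theorems \ref{T1}, \ref{T2} and \ref{T3} in Section \ref{S5}.

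\section{Second derivative estimates and compactness}\label{S2}

In this section $D$ is either $\Om$, or a cone $V$ with $f\equiv f_0$ and $\varphi=q$. The symbols $\Gamma$, $d$, $\ell_y$ refer to $D$, and $c,C$ denote positive constants that depend only on the data. Since $\Om$ has finitely many tangent cones, the constants for $(V_y,q_y,f(y))$ are uniform in $y$. Solutions are understood in the Aleksandrov or, equivalently, the viscosity sense.

\subsection{Preliminaries}
By Hoffman's error bound \cite{Ho}, if the facets $F_1,\dots,F_m$ have a common point, then
\begin{equation}\label{hof}
\dist(x,F_1\cap\dots\cap F_m)\le C\max_i\dist(x,\aff F_i)\qquad\text{for }x\in\ov D .
\end{equation}
If they have none, the right hand side is bounded below. So we can fix $\kappa\in(0,1/2)$ such that $B_{2\kappa d(x)}(x)$ meets at most one hyperplane $\aff F$, for every $x\in\ov D$. We put
$$U_x:=D\cap B_{\kappa d(x)}(x),\qquad U'_x:=D\cap B_{\kappa d(x)/4}(x).$$

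We quote three results. In the first two, $u$ is convex and continuous up to the boundary, $\det D^2u=f\ge1/K$, $\|f\|_{C^\beta}\le K$, and the constants depend on $n,\beta,K$.
\begin{itemize}
\item[(A)] (Caffarelli \cite{C}.) If $u=0$ on the boundary of a convex set $S$ with $B_{1/K}\subset S\subset B_K$, then $\|u\|_{C^{2,\beta}(B_{1/(2K)})}\le C$.
\item[(B)] (Savin \cite[Theorem 1.1 and Section 7]{S}.) Let the domain be the half ball $B_1^+$, with boundary values on $\{x_n=0\}$ of $C^{2,\beta}$ norm at most $K$. Suppose that $u\ge0$, that no function $\eps x_n$ with $\eps>0$ lies below $u$, and that $|x|^2/K\le u\le K|x|^2$ on $\p B_1^+\cap\{x_n\le1/K\}$. Then $|u-P|\le C|x|^{2+\beta}$ in $B_c^+$, for a convex quadratic form $P$ with $|D^2P|\le C$ and $\det D^2P=f(0)$.
\item[(C)] (Hartenstine \cite{Ha}.) If $\varphi|_{\p\Om}$ has a continuous convex extension to $\ov\Om$, then \eqref{DP} has a unique convex solution in $C(\ov\Om)$ for every bounded $f\ge0$.
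\end{itemize}

Let $v,w$ be convex $C^2$ functions with $D^2v>0$. The arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
L_v(w-v)\ge n\Big[\Big(\frac{\det D^2w}{\det D^2v}\Big)^{1/n}-1\Big].
\end{equation}
If the determinants agree, equality holds only where $D^2w=D^2v$. We also have
\begin{equation}\label{lin}
a^{ij}(w-v)_{ij}=\det D^2w-\det D^2v,\qquad (a^{ij})=\int_0^1\operatorname{cof}\big((1-t)D^2v+tD^2w\big)\,dt .
\end{equation}
Finally, suppose that $a^{ij}z_{ij}=g$ in $U_x$, with uniformly elliptic coefficients and $[a^{ij}]_{\beta,U_x}\le Cd^{-\beta}$, where $d=d(x)$. The interior and flat boundary Schauder estimates \cite[Chapter 6]{GT} give
\begin{equation}\label{sch}
\sup_{U'_x}|D^2z|+d^\beta[D^2z]_{\beta,U'_x}\le C\Big(d^{-2}\sup_{U_x}|z|+\sup_{U_x}|g|+d^\beta[g]_{\beta,U_x}+d^\beta[D^2_Fz]_{\beta,F\cap\ov{U}_x}\Big).
\end{equation}
The last term is present only if a facet $F$ meets $\ov U_x$.

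\subsection{$C^{1,1}$ estimates}
At a point $y\in\Gamma$, the tangent spaces of the facets span $\R^n$. Hence a subsolution satisfies $\nabla\uu(y)=\nabla\varphi(y)$, and $u\ge\uu\ge\ell_y$. This is all that the next result needs. For $C^{1,1}$ subsolutions, the Hessian bound is proved in \cite[Section 2]{HS2}.

\begin{propo}\label{C11}
Let $u\in C(\ov D)$ be convex, with $\det D^2u=f$ in $D$, $u=\varphi$ on $\p D$, and $u\ge\ell_y$ for all $y\in\Gamma$. Then $|u-\varphi|\le Cd^2$ and
\begin{equation}\label{bounds}
cI\le D^2u(x)\le CI,\qquad [D^2u]_{\beta,U_x}\le Cd(x)^{-\beta}\qquad\text{for all }x\in D .
\end{equation}
\end{propo}

\begin{proof}
We first show that for each $p\in\p D$ there is an affine function $\ell_p$ with
\begin{equation}\label{quad}
c|x-p|^2\le u-\ell_p\le C|x-p|^2\qquad\text{in }D.
\end{equation}
It suffices to prove $0\le u-\ell_p\le C|x-p|^2$. Indeed, for $0<h\le\sup(u-\ell_p)$, the convex set $\{u-\ell_p\le h\}$ then contains a ball of radius $c\sqrt h$. By John's lemma and comparison with a quadratic polynomial, its volume is at most $Ch^{n/2}$. So its diameter is at most $C\sqrt h$, which is the lower bound in \eqref{quad}.

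\smallskip\noindent{\it Step 1: points of $\Gamma$.} Let $y$ lie in a ridge whose facets have inner unit normals $\nu_1,\nu_2$. The chord of $D$ through $x$ in the direction $\nu_1-\nu_2$ has length at most $C|x-y|$. On this chord $u-\varphi$ vanishes at the endpoints and has second derivative at least $-C$. Hence
\begin{equation}\label{chord}
u-\varphi\le C|x-y|^2 .
\end{equation}
Together with $u\ge\ell_y$, this gives \eqref{quad} at $y$ and $|u-\varphi|\le Cd^2$.

\smallskip\noindent{\it Step 2: points of a facet.} Let $p\in F\setminus\Gamma$ and $r=d(p)$. We may assume that $p=0$, $F\subset\{x_n=0\}$, $D\subset\{x_n>0\}$, $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Then $\varphi\ge c|x|^2$ on $F$. By \eqref{hof}, each $x\in\ov D$ is within $Cx_n$ of $F$, so
$$\varphi\ge c|x|^2-C|x|x_n\qquad\text{in }\ov D.$$
Take $y\in\Gamma$ with $|y|=r$. Since $|\ell_y(x)|\le Cr(r+|x|)$, Step 1 gives $u\ge c|x|^2$ for $|x|\ge C_1r$, with $C_1$ large. Consider
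$$b=c_1|x|^2+Kx_n^2-K'rx_n\qquad\text{in }D\cap B_{C_1r}.$$
We choose $c_1$ small, then $K$ so that $\det D^2b\ge\sup f$, and then $K'$ large. The two lower bounds above give $b\le u$ on the boundary, and hence inside. Therefore
$$u\ge c_1|x|^2-Crx_n\qquad\text{in }D.$$
Let $\ell_p=sx_n$, where $s$ is the largest number with $u\ge sx_n$. We have $s\ge-Cr$. Also $s\le Cr$, because $u\le\varphi+Cd^2\le C(r^2+|x|^2)$. Thus (B) applies to $u-\ell_p$ in $B^+_{\kappa r}$ after a quadratic rescaling. It gives a polynomial $P_p$ with affine part $\ell_p$, $|D^2P_p|\le C$, $\det D^2P_p=f(p)$ and
\begin{equation}\label{facet}
|u-P_p|\le Cr^{-\beta}|x|^{2+\beta}\qquad\text{in }B^+_{cr}.
\end{equation}
Outside $B_{cr}$ we have $u-\ell_p\le C(r^2+|x|^2)\le C|x|^2$. This proves \eqref{quad} at $p$.

\smallskip\noindent{\it Step 3: interior points.} Let $x\in D$, $t=\dist(x,\p D)$, and let $\ell$ be a supporting plane of $u$ at $x$. For $p\in\p D$, the affine function $g=\ell-\ell_p$ satisfies $g(x)\ge c|x-p|^2$ and $g\le C|\cdot-p|^2$ in $D$. Evaluating $g$ at $p+\frac c{2C}(x-p)$, we get $g(p)\le-c'|x-p|^2$. Hence $u-\ell\ge c't^2$ on $\p D$.

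Now take $p$ with $|x-p|=t$. By \eqref{quad} and convexity, $|g(x)|\le Ct^2$ and $|\nabla g|\le Ct$. So the section $\{u-\ell<c't^2/2\}$ is compactly contained in $D$ and lies between two balls centered at $x$ with radii comparable to $t$. By (A),
$$|D^2u|\le C,\qquad[D^2u]_\beta\le Ct^{-\beta}\qquad\text{in }B_{ct}(x).$$
The equation then gives $D^2u\ge cI$.

If $t\le c\,d(x)$, we apply the interior Schauder estimate to $u-P_p$, using \eqref{lin} and \eqref{facet}. In a ball around $x$ of radius comparable to $t$, it gives
$$|D^2u-D^2P_p|\le C(t/d(x))^\beta,\qquad[D^2u]_\beta\le Cd(x)^{-\beta}.$$
By \eqref{facet} we also have $|D^2P_p-D^2P_{p'}|\le C(|p-p'|/d(p))^\beta$ for $p'\in F$ with $|p-p'|\le c\,d(p)$. These bounds together give the second estimate in \eqref{bounds}.
\end{proof}

\subsection{Compactness and the largest solution}
We write $v_r(x):=r^{-2}v(rx)$. The estimates of Proposition \ref{C11} are invariant under this rescaling. The Arzel\`a-Ascoli theorem therefore gives the following.

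\begin{lemma}\label{comp}
Each class $\cS(V,q,f_0)$ is invariant under $v\mapsto v_r$ and compact in $C^1_{loc}(\ov V)\cap C^2_{loc}(V)$.

Let $u$ be as in Proposition \ref{C11} with $D=\Om$. Let $p_k\in\Gamma$, $p_k\to y$ and $r_k\to0$. Suppose that, in each ball, $(\Om-p_k)/r_k$ coincides with a fixed cone $V$ for large $k$. Then a subsequence of $r_k^{-2}(u-\ell_{p_k})(p_k+r_k\,\cdot)$ converges in the same topology to an element of $\cS(V,q_y,f(y))$.
\end{lemma}

When $p_k=y$, we call the limits \emph{blow-ups} of $u$ at $y$. In particular, $\cS(V_y,q_y,f(y))$ is not empty.

\begin{lemma}\label{max}
A nonempty class $\cS(V,q,f_0)$ has a largest element $H$. It is homogeneous of degree $2$, and it lies above every element of $\cS(V,q,f_1)$ with $f_1\ge f_0$. The function $H-q$ is invariant under the translations that preserve $V$.
\end{lemma}

\begin{proof}
Let $H$ be the supremum of all $v$ that satisfy the conditions defining $\cS(V,q,f_0)$, with the equation relaxed to $\det D^2v\ge f_0$. The proof of \eqref{chord} gives $H\le C|x|^2$. The function $H$ is convex and lower semicontinuous on $\ov V$. It is also upper semicontinuous, as is every finite convex function on a polyhedron \cite[Theorem 10.2]{R}. It equals $q$ on $\p V$ and lies above the required tangent planes. By Perron's method it solves $\det D^2H=f_0$.

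The family of competitors is invariant under $v\mapsto v_r$. It is also invariant under $v\mapsto q+(v-q)(\cdot+\tau)$ when $V+\tau=V$. Hence $H$ has the same invariances.
\end{proof}

\section{Pointwise $C^{2,\alpha}$ estimates}\label{S3}

\subsection{Positive solutions of linear equations in a cone}
Fix a cone $V$ and a point $e\in V$ with $|e|=1/2$. In this subsection $L=a^{ij}\p_{ij}$ is uniformly elliptic, with locally H\"older coefficients, and the constants depend on $V$, $e$ and the ellipticity. The Dirichlet problem for $L$ in $V\cap B_R$ is solvable for continuous boundary values \cite[Theorem 6.13]{GT}.

By a \emph{positive solution} we mean a solution $h>0$ of $Lh=0$ that vanishes continuously on $\p V$. The boundary Harnack principle in Lipschitz domains \cite{FGMS}, \cite[Theorem 1.1]{DS} says that two positive solutions in $V\cap B_1$ with $h_1(e)=h_2(e)$ satisfy $h_1\le Ch_2$ in $V\cap B_{1/2}$.

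\begin{lemma}\label{BH}
Let $h$ be a positive solution in $V\cap B_1$ with $h(e)=1$. Let $z,w\in C^2(V\cap B_1)$, with $z$ continuous up to the boundary.
\begin{itemize}
\item[(a)] We have $h\le C$ in $V\cap B_{1/2}$.
\item[(b)] If $Lz\ge0$, $z\le1$, and $z\le0$ on $\p V$, then $z\le Ch$ in $V\cap B_{1/2}$.
\item[(c)] If $w\ge0$, $Lw\le0$, and $w\ge1$ in a ball $B_\sigma(e)\subset V\cap B_1$, then $w\ge c(\sigma)h$ in $V\cap B_{1/4}$.
\item[(d)] If $|z|\le1$, $|Lz|\le1$, and $|z|\le\eta$ on $\p V$, then $|z|\le\eta+C\dist(\cdot,\p V)$ in $V\cap B_{3/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a)--(c) we compare $h$ with an auxiliary solution by the boundary Harnack principle. For (a), take the solution in $V\cap B_1$ whose boundary values are a fixed bump function centered at $2e$. For (b), take the solution with boundary values $z^+$, which lies between $z$ and $1$. For (c), take the solution in $V\cap B_{1/2}$ whose boundary values are a bump function of height $1$ supported in $B_\sigma(e)$. It lies below $w$ and is at least $c(\sigma)$ at $e/2$.

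For (d), let $p\in\p V\cap B_{3/4}$, and let $\{x_n=0\}$ be a supporting hyperplane of $V$ at $p$, with $V\subset\{x_n>0\}$. Then $\eta+16|x-p|^2+K(2x_n-x_n^2)$ is an upper barrier for $\pm z$ when $K$ is large.
\end{proof}

\begin{lemma}\label{pos}
If $L$ is defined in all of $V$, it has a unique positive solution $h$ in $V$ with $h(e)=1$. If the coefficients are homogeneous of degree $0$, then $h$ is homogeneous.

Suppose that $L_k$ have the same ellipticity constants, and that their coefficients are bounded in $C^\beta_{loc}(V)$ and converge to those of $L$. Let $h_k$ be positive solutions for $L_k$ in $V\cap B_{R_k}$, with $R_k\to\infty$ and $h_k(e)=1$. Then $h_k\to h$ in $C_{loc}(\ov V)\cap C^2_{loc}(V)$.
\end{lemma}

\begin{proof}
By the Harnack inequality, Lemma \ref{BH}(a),(d) and the Schauder estimates, a subsequence of $h_k$ converges to a positive solution for $L$ in $V$. Taking $L_k=L$ gives existence.

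The boundary Harnack principle at large scales shows that the quotient of any two positive solutions in $V$ has a positive infimum. If $m=\inf h_1/h_2$, then $h_1-mh_2$ is therefore not a positive solution, so it vanishes. This proves uniqueness, and hence convergence of the whole sequence.

For homogeneous coefficients, uniqueness gives $h(rx)=h(re)h(x)$. The function $r\mapsto h(re)$ is continuous and multiplicative, so it is a power of $r$.
\end{proof}

For $v\in\cS(V,q,f_0)$, we denote by $h_v$ the normalized positive solution for $L_v$.

\subsection{Perturbations of $H$}
The next result is an improvement of flatness, modeled on \cite[Section 3]{LS}, with $L_H$ in place of the Laplacian.

\begin{propo}\label{flat}
Let $H$ be the largest element of $\cS(V,q,f_0)$, and let $0<\alpha<\gamma(H)-2$. There are $\eps_0,\eta,\rho\in(0,1)$, depending on $H$, $\alpha$ and the constants in \eqref{bounds}, with the following property. Let $u$ be convex and continuous in $\ov V\cap B_2$, and let it satisfy \eqref{bounds} at the points of $V\cap B_1$. If $0<\eps\le\eps_0$ and
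$$|u-H|\le\eps,\quad|\det D^2u-f_0|\le\eta\eps\quad\text{in }V\cap B_1,\qquad|u-q|\le\eta\eps\quad\text{on }\p V\cap B_1,$$
then $|u-H|\le\eps\rho^{2+\alpha}$ in $V\cap B_\rho$.
\end{propo}

\begin{proof}
Let $\gamma=\gamma(H)$. By Lemma \ref{BH}(b), any solution of $L_Hz=0$ in $V\cap B_{1/2}$ with $|z|\le1$ and $z=0$ on $\p V$ satisfies $|z|\le C_0|x|^\gamma$ in $V\cap B_{1/4}$. Fix $\rho<1/4$ with $C_0\rho^\gamma\le\frac12\rho^{2+\alpha}$.

Suppose the conclusion fails for functions $u_k$, with $\eps_k,\eta_k\to0$. By \eqref{lin}, the functions $z_k=(u_k-H)/\eps_k$ satisfy $|a_k^{ij}\p_{ij}z_k|\le\eta_k$, with uniformly elliptic coefficients. By \eqref{bounds}, $u_k\to H$ in $C^2_{loc}(V\cap B_1)$, so $a_k^{ij}\to f_0H^{ij}$ locally uniformly. The interior $W^{2,p}$ estimates and Lemma \ref{BH}(d) show that a subsequence of $z_k$ converges uniformly in $\ov V\cap\ov B_{1/2}$ to a function $z$ as above. Hence $|z_k|\le\rho^{2+\alpha}$ in $V\cap B_\rho$ for large $k$, a contradiction.
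\end{proof}

\begin{corollary}\label{iter}
Let $H$, $\alpha$, $\eps_0$ be as in Proposition \ref{flat}, with $\alpha\le\beta$.
\begin{itemize}
\item[(a)] Let $u$ be as in Proposition \ref{C11} with $D=\Om$. If $H=H_y$ is a blow-up of $u$ at $y$, then $u-\ell_y-H_y(\cdot-y)=O(|x-y|^{2+\alpha})$.
\item[(b)] If $v\in\cS(V,q,f_0)$ and $|v_R-H|\le\eps_0$ in $V\cap B_1$ for all large $R$, then $v=H$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), assume $y=0$ and $\ell_y=0$. Choose $r$ so small that $\Om\cap B_{4r}=V\cap B_{4r}$ and $Cr^\beta\le\eta\eps_0$, and such that $|u_r-H|\le\eps_0$ in $V\cap B_1$. At scale $r\rho^j$, the errors in the right hand side and in the boundary values are at most $C(r\rho^j)^\beta\le\eta\eps_0\rho^{j\alpha}$. So Proposition \ref{flat} applies inductively to $u_{r\rho^j}$, with $\eps=\eps_0\rho^{j\alpha}$.

For (b), the same iteration gives $|v-H|\le CR^{-\alpha}|x|^{2+\alpha}$ in $V\cap B_R$, and we let $R\to\infty$.
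\end{proof}

\subsection{A barrier built from a strict supersolution}

\begin{lemma}\label{bar}
Let $L$ be uniformly elliptic in $V\cap B_1$. Suppose that $w\in C^2(V\cap B_1)$ satisfies
$$0\le w\le K|x|^2,\qquad|\nabla w|\le K|x|,\qquad Lw\le-\sigma<0.$$
There are $\alpha_0,\eps>0$, depending only on $n$, $K$, $\sigma$ and the ellipticity, such that for $0<\alpha\le\alpha_0$ the function $\psi=|x|^\alpha(w+\eps|x|^2)$ satisfies
$$\eps|x|^{2+\alpha}\le\psi\le(K+1)|x|^{2+\alpha},\qquad L\psi\le-\tfrac\sigma2|x|^\alpha.$$
\end{lemma}

\begin{proof}
Each term of $L\psi$ in which a derivative falls on $|x|^\alpha$ is bounded by $C\alpha|x|^\alpha$. Hence $L\psi\le(-\sigma+C\eps+C\alpha)|x|^\alpha$.
\end{proof}

\section{Rigidity of global solutions}\label{S4}

Let $\cS=\cS(V,q,f_0)$ be nonempty, with largest element $H$. By \eqref{amgm}, $L_v(v'-v)\ge0$ for all $v,v'\in\cS$. In particular $H-v\ge0$ is a supersolution for $L_H$, so either $v=H$ or $v<H$ in $V$. The key lemma says that if $h_v$ has exactly quadratic size near the vertex, then $v'-v$ cannot be comparable to a nonzero multiple of it.

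\begin{lemma}\label{key}
Let $v,v'\in\cS$. Suppose that $K^{-1}r^2\le h_v(re)\le Kr^2$ for some $K$ and all small $r$. Then
$$M(r):=\sup_{V\cap B_r}\frac{v'-v}{h_v}\longrightarrow0\qquad\text{as }r\to0 .$$
\end{lemma}

\begin{proof}
Write $z=v'-v$ and $h=h_v$. By Lemma \ref{BH}(b), $M(r)$ is finite. It is nondecreasing in $r$. It is bounded below, since $M(r)\ge z(re)/h(re)$ and $|z|\le C|x|^2$. So it has a finite limit $M_0$.

By Lemmas \ref{comp} and \ref{pos}, there is a sequence $r_k\to0$ along which $v_{r_k}\to v_0\in\cS$, $v'_{r_k}\to v_0'\in\cS$ and $h_{r_k}\to h_0$, where $h_0$ is a positive multiple of $h_{v_0}$. The functions
$$w_k:=M(r_k)h_{r_k}-z_{r_k}$$
are nonnegative in $V\cap B_1$ and satisfy $L_{v_{r_k}}w_k\le0$. They converge to $w_0=M_0h_0-(v_0'-v_0)$. This limit is nonnegative in all of $V$, because $M(Rr_k)\to M_0$ for each $R$.

Suppose $w_0(e)>0$. Then Lemma \ref{BH}(c) gives $w_k\ge c_1h_{r_k}$ in $V\cap B_{1/4}$ for large $k$, with $c_1>0$ independent of $k$. This means $M(r_k/4)\le M(r_k)-c_1$, which is impossible.

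So $w_0(e)=0$, and $w_0\equiv0$ by the strong maximum principle. Then $L_{v_0}(v_0'-v_0)=0$, and the equality case of \eqref{amgm} shows that $v_0'-v_0$ is affine. It vanishes on $\p V$, which does not lie in a hyperplane. Hence $M_0h_0=v_0'-v_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The existence of $H$ is Lemma \ref{max}.

(i) Suppose $v\in\cS$ and $v\ne H$. By Lemma \ref{BH}(c), $H-v\ge c_1h_H$ in $V\cap B_{1/4}$ for some $c_1>0$. Since $H-v\le C|x|^2$, we get $\gamma(H)\ge2$. If $\gamma(H)=2$, Lemma \ref{key} applies to the pair $(H,v)$, and it contradicts $(v-H)/h_H\le-c_1$. Thus $\gamma(H)>2$.

(ii) Suppose $v\neq H$. By Lemma \ref{BH}(b), $0<H-v\le Ch_v$ in $V\cap B_{1/2}$. Comparing degrees gives $\gamma(v)\le2$, so $\gamma(v)=2$. Then $(H-v)/h_v$ is positive and homogeneous of degree $0$, contrary to Lemma \ref{key}.

(iii) Let $v\ge v_1\in\cS(V,q,f_1)$. By \eqref{amgm} and Proposition \ref{C11}, Lemma \ref{bar} applies with $L=L_v$ and $w=v-v_1$. Since $L_v(H-v)\ge0$, the maximum principle gives $H-v\le C\psi\le C|x|^{2+\alpha}$ in $V\cap B_1$. The same bound holds for $H-v_R$, with the same constant. Hence $0\le H-v\le CR^{-\alpha}|x|^{2+\alpha}$ in $V\cap B_R$, and we let $R\to\infty$.
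\end{proof}

Next we compute $H$ in a wedge.

\begin{lemma}\label{wedge}
Let $V=\{\nu_1\cdot x>0,\ \nu_2\cdot x>0\}$ be a cone, and suppose that $\cS(V,q,f_0)$ is not empty. Then
$$H=q+t\,(\nu_1\cdot x)(\nu_2\cdot x),$$
where $t$ is the larger root of the quadratic equation $\det D^2H=f_0$. The opening $\theta$ of $V$ in the metric $D^2H$ is at most $\pi/2$ and is given by \eqref{angle}, with $(q,f_0)$ in place of $(\varphi,f)$. Moreover $\gamma(H)=\pi/\theta$.
\end{lemma}

\begin{proof}
Choose a basis $e_3,\dots,e_n$ of the ridge that is orthonormal for $D^2q$. Complete it to such a basis of each of the two hyperplanes by vectors $e_1,e_2$ lying in the facets. In these coordinates $V=\{x_1,x_2>0\}$ and $q=|x|^2/2+bx_1x_2$, and the right hand side becomes $f_1=f_0\det(e_1,\dots,e_n)^2$. A computation of volumes shows that $f_1$ is the right hand side of \eqref{angle}.

By Lemma \ref{max}, $H=\tilde H(x_1,x_2)+\frac12(x_3^2+\dots+x_n^2)$. Here $\tilde H\ge0$ is a homogeneous solution of $\det D^2\tilde H=f_1$ in the quadrant, with boundary values $(x_1^2+x_2^2)/2$. By \cite[Theorem 1.3]{LS}, such a solution exists only if $f_1\le1$, and it is one of the polynomials $(x_1^2+x_2^2)/2\pm\sqrt{1-f_1}\,x_1x_2$. Maximality selects the plus sign, so $\cos\theta=\sqrt{1-f_1}$. Finally, $L_H$ is the Laplacian of the metric $D^2H$, so $\gamma(H)=\pi/\theta$.
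\end{proof}

\section{Proof of the expansions and of the global estimates}\label{S5}

The $C^{1,1}$ bound in Theorem \ref{T2} is Proposition \ref{C11}. When we work at a single point $y\in\Gamma$, we assume that $y=0$ and $\ell_y=0$, and we write $V,q,f_0,H$ for $V_y,q_y,f(y),H_y$.

\subsection{Strict subsolutions}

\begin{proof}[Proof of Theorem \ref{T1}]
In this proof the constants may depend on $\delta$. Let $\xi=\min\{1,(2-2d/\delta)^+\}$. By (C), there is a solution $\tilde u$ of \eqref{DP} with right hand side $f+\delta\xi$. We have $\uu\le\tilde u\le u$, so Proposition \ref{C11} applies to $\tilde u$.

Let $\tilde v\in\cS(V,q,f_0+\delta)$ be a blow-up of $\tilde u$ at $y$. Put
$$w=u-\tilde u,\qquad w'=H-\tilde v.$$
Both functions are nonnegative, by comparison and by Lemma \ref{max}. They have bounded Hessians, and they vanish together with their gradients on the ridges. By \eqref{amgm}, we have $L_uw\le-c$ in $\{d<\delta/2\}$ and $L_Hw'\le-c$ in $V$.

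We rescale quadratically by $R_y$ and keep the same notation. All of these properties then hold in $V\cap B_1$.

\smallskip\noindent{\it Step 1: the estimate for $z=u-H$.} We have $|z|\le C$ in $V\cap B_1$ and $|z|\le C|x|^{2+\beta}$ on $\p V\cap B_1$. By \eqref{amgm},
\begin{equation}\label{two}
L_uz\le C|x|^\beta,\qquad L_Hz\ge-C|x|^\beta .
\end{equation}
Let $\psi$ and $\psi'$ be the barriers of Lemma \ref{bar} for $(L_u,w)$ and $(L_H,w')$, with a common exponent $\alpha\le\beta$. The maximum principle gives $-C\psi\le z\le C\psi'$. Hence
\begin{equation}\label{z0}
|z|\le C|x|^{2+\alpha}\qquad\text{in }V\cap B_1 .
\end{equation}

\smallskip\noindent{\it Step 2: the estimate for $D^2z$.} By \eqref{bounds}, it suffices to consider $x\in V$ with $r=|x|<1/8$. Let $p\in\Gamma$ be a nearest point to $x$, so that $|x-p|=d(x)\le r$. The function $\zeta=z-(\varphi-q)$ vanishes on $\p V$. In $V\cap B_{2r}(p)$, \eqref{two} and \eqref{z0} give
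$$|\zeta|\le Cr^{2+\alpha},\qquad L_u\zeta\le Cr^\alpha,\qquad L_H\zeta\ge-Cr^\alpha .$$
For $K$ large, the maximum principle in this set gives
$$-Cr^\alpha\big(|\cdot-p|^2+Kw\big)\le\zeta\le Cr^\alpha\big(|\cdot-p|^2+Kw'\big).$$
Since $w,w'\le C|\cdot-p|^2$, we get $|\zeta|\le Cr^\alpha d(x)^2$ in $U_x$.

By \eqref{lin}, $a^{ij}\zeta_{ij}=g:=f-f_0-a^{ij}(\varphi-q)_{ij}$. By \eqref{bounds}, $\sup|g|+d(x)^\beta[g]_\beta\le Cr^\beta$ in $U_x$. So \eqref{sch} gives $|D^2\zeta(x)|\le Cr^\alpha$. Hence $|D^2z(x)|\le Cr^\alpha$, which is \eqref{hess}.
\end{proof}

When $n=2$, the form $H$ is quadratic and $d(x)=|x|$ near the vertex. Then \eqref{sch} also bounds $[D^2u]_{\alpha,U_x'}$ there, and we obtain the estimate of $\|u\|_{C^{2,\alpha}(\ov\Om)}$ mentioned in the introduction.

\subsection{General subsolutions}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $w=u-\uu\ge0$ satisfies $L_uw\le0$ and $w\not\equiv0$. Hence $w>0$ in $\Om$. Also $w\le u\le C|x|^2$, because $\uu\ge\ell_y=0$.

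\smallskip\noindent{\it Step 1: a good blow-up.} Let $g$ be a positive solution for $L_u$ in $V\cap B_R$, with $R$ small. By Lemma \ref{BH}(c), $g$ is bounded by a multiple of $w$ near $0$. So $m(r):=r^{-2}g(re)$ is bounded for small $r$. For large $k$, choose $r_k\le1/k$ with $m(r_k)\ge\frac12\sup_{r\le1/k}m(r)$. Along a subsequence, $u_{r_k}$ converges to a blow-up $v$. By Lemma \ref{pos}, $g(r_k\,\cdot)/g(r_ke)\to h_v$. The choice of $r_k$ gives
\begin{equation}\label{hv}
h_v(re)\le2r^2\qquad\text{for }0<r\le1 .
\end{equation}

\smallskip\noindent{\it Step 2: $H$ is a blow-up.} Suppose it is not. The set $\mathcal B$ of blow-ups is compact and invariant under quadratic rescalings. Each of its elements is strictly below $H$ at $e$. So there is $\sigma>0$ with $(H-v')(e)\ge\sigma$ for all $v'\in\mathcal B$. Taking $v'=v_r$, we find
$$(H-v)(re)\ge\sigma r^2\qquad\text{for all }r>0 .$$
By Lemma \ref{BH}(b), $H-v\le Ch_v$ in $V\cap B_{1/2}$, so $h_v(re)\ge\sigma r^2/C$ for $r<1$. In view of \eqref{hv}, Lemma \ref{key} applies to the pair $(v,H)$. But the same inequalities give $M(r)\ge\sigma/2$ for $r\le1$, a contradiction.

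\smallskip\noindent{\it Step 3: the expansion.} If $\gamma_y>2$, then Step 2 and Corollary \ref{iter}(a) give \eqref{exp}, with the remainder claimed in (i). If $\gamma_y\le2$, then $\cS=\{H\}$ by Theorem \ref{T4}(i). In this case \eqref{exp} follows from compactness. Moreover $v=H$, so \eqref{hv} gives $\gamma_y=2$.

In the setting of Theorem \ref{T1}, the barrier $\psi'$ is a positive supersolution for $L_H$ that is $O(|x|^{2+\alpha})$ for some $\alpha>0$. Lemma \ref{BH}(c) then gives $\gamma_y>2$. Step 2 of the proof of Theorem \ref{T1} works for every $\alpha\le\beta$ for which \eqref{z0} holds. This completes the proof of (i).

\smallskip\noindent{\it Step 4: sharpness.} Each $u^t$ has the subsolution $\uu\not\equiv u^t$, so it satisfies \eqref{exp} with the same $H$. Let $t<t'$ and $W=u^{t'}-u^t\ge0$. By \eqref{lin}, $a^{ij}W_{ij}=-(t'-t)\chi$. Hence $W>0$ in $\Om$, and $W$ is a positive solution near $0$. The rescaled coefficients $a^{ij}(r\,\cdot)$ converge to $f_0H^{ij}$ as $r\to0$. By Lemma \ref{pos},
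$$\frac{W(re/2)}{W(re)}\longrightarrow2^{-\gamma_y}\qquad\text{as }r\to0 .$$
Therefore $W$ is not $O(|x|^{2+\alpha})$ when $2+\alpha>\gamma_y$, and (ii) follows.
\end{proof}

\subsection{Global $C^2$ regularity}
We use the fact that a quadratic form vanishing on three distinct hyperplanes is zero. It implies that $D^2u=D^2\varphi$ on $\Gamma'$ whenever $u\in C^2(\ov\Om)$.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Suppose $u\in C^2(\ov\Om)$. Then $D^2H_y=D^2u(y)$ by \eqref{exp}. By Lemma \ref{wedge}, the angle along $G$ is $\theta_G(y)\le\pi/2$ for $y\in G\setminus\Gamma'$, and by continuity for all $y\in G$. Since $D^2u=D^2\varphi$ on $\Gamma'$, the conditions are necessary.

Conversely, assume the conditions. For $y$ in a ridge $G$, let $P_y=q_y+t(\nu_1\cdot x)(\nu_2\cdot x)$, where $t$ is the larger root of $\det D^2P_y=f(y)$. The roots are real on $G\setminus\Gamma'$ by Lemma \ref{wedge}, and hence on $G$. The conditions imply that $P_y=q_y$ on $\Gamma'$. So $P_y$ is well defined and continuous on $\Gamma$. Put
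$$E(y,r):=r^{-2}\sup_{\Om\cap B_r(y)}|u-\ell_y-P_y(\cdot-y)| .$$
We claim that $E(y,r)\to0$ as $r\to0$, uniformly in $y\in\Gamma$. This suffices. Indeed, if $y\in\Gamma$ is a nearest point to $x$, then \eqref{lin} and \eqref{sch} give
$$|D^2u(x)-D^2P_y|\le C\big(E(y,2d(x))+d(x)^\beta\big).$$

Fix $y_0\in\Gamma$ and let $P=P_{y_0}$. Let $V$ be one of the finitely many tangent cones at points of $\Gamma$ near $y_0$, and let $\cS=\cS(V,q_{y_0},f(y_0))$. Then $P\in\cS$. The cone $V$ lies in a wedge of opening at most $\pi/2$ in the metric $D^2P$. Applying Lemma \ref{BH}(c) to the positive solution of that wedge, we get $\gamma(P)\ge2$. By Theorem \ref{T4}(ii), $P$ is the largest element of $\cS$. In particular $E(y_0,r)\to0$, by \eqref{exp}. By Theorem \ref{T4}(i) and Corollary \ref{iter}(b), there is also $\eps_1>0$ such that, for each of these cones,
\begin{equation}\label{gap}
v\in\cS,\quad\limsup_{R\to\infty}\ \sup_{V\cap B_1}|v_R-P|\le\eps_1\qquad\Longrightarrow\qquad v=P .
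\end{equation}

If the claim fails, there are $y_k\to y_0$, $s_k\to0$ and $\eps\in(0,\eps_1]$ with $E(y_k,s_k)\ge\eps$. Fix $r_0$ such that $E(y_0,r)\le\eps/2$ for $r\le r_0$. Let $r_k$ be the largest $r\le r_0$ with $E(y_k,r)\ge\eps$. Since $E$ is continuous, $r_k\to0$, and $E(y_k,r_k)=\eps$ for large $k$.

After passing to a subsequence, $\dist(y_k,\aff F)/r_k$ has a limit in $[0,\infty]$ for each facet $F$. The facets with a finite limit all contain $y_0$. By \eqref{hof}, their intersection contains points $p_k$ with $|p_k-y_k|\le Cr_k$. Lemma \ref{comp} applies with these centers and gives a limit $v\in\cS$, in one of the cones above. We may assume that $(y_k-p_k)/r_k$ converges to a point $a$. This point lies on a ridge of $V$, so $v$ and $P$ have the same tangent plane at $a$. The choice of $r_k$ therefore gives
$$\sup_{V\cap B_1(a)}|v-P|=\eps,\qquad\sup_{V\cap B_R(a)}|v-P|\le\eps R^2\quad\text{for }R\ge1 .$$
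This contradicts \eqref{gap}.
\end{proof}

\subsection{The optimal exponent}
Superharmonic barriers of degree slightly above $2$ were used in \cite[Section 3]{HS2}. To reach the optimal exponent, we build a single barrier in a wedge that serves at all points of $\Gamma$, vertices included. Let $(s,\vartheta)$ be polar coordinates in the $(x_1,x_2)$ plane.

\begin{lemma}\label{psi}
Let $0<\theta<\pi/2$, $\omega=\pi/\theta$ and $W=\{|\vartheta|<\theta/2\}\subset\R^n$. Let $a\in(0,1)$ with $a\ne\omega-2$, and put $\alpha=\min\{a,\omega-2\}$. There is $\psi\in C^2(W)\cap C(\ov W)$ such that, in $W\cap B_1$,
$$c|x|^{2+a}\le\psi\le C|x|^{2+\alpha},\qquad\Delta\psi\le-|x|^a,\qquad|D^2\psi|\le C|x|^\alpha .$$
\end{lemma}

\begin{proof}
For $m\in[2,3)$ with $m\neq\omega$, let
$$g_m(\vartheta)=\frac1{m^2}\Big(\frac{\cos m\vartheta}{\cos(m\theta/2)}-1\Big).$$
Then $\Delta(s^mg_m)=-s^{m-2}$ and $g_m(\pm\theta/2)=0$. In $W$ we have $|g_m|\le C\cos\omega\vartheta$, and $g_m\ge0$ if $m<\omega$.

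Let $\Phi=s^2g_2+\eta|x|^2$, which is a quadratic form. We have $s^2|x|^{a-2}\le s^a$. So, for $\eta>0$ small,
$$\Delta(|x|^a\Phi)=(2n\eta-1)|x|^a+a(a+n+2)|x|^{a-2}\Phi\le-\tfrac12|x|^a+C_1s^a .$$
Now take
$$\psi=2|x|^a\Phi+2C_1s^{2+a}g_{2+a}+Ks^\omega\cos\omega\vartheta .$$
If $2+a<\omega$, we set $K=0$. Otherwise we choose $K$ so large that the sum of the last two terms is nonnegative in $W\cap B_1$. The last term is harmonic, and the three estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii) and (iii)]
In this proof the constants may depend on $u$, but not on $y$. The borderline case follows by decreasing $\beta$, so we assume $\beta\neq\omega-2$, where $\omega=\pi/\theta$. Proposition \ref{C11} applies to $u$, since $u$ is its own subsolution. Let $P_y(x)=\frac12x\cdot D^2u(y)x$.

\smallskip\noindent{\it Step 1: the boundary values.} Let $y$ lie in a ridge $G=F_1\cap F_2$. Then $P_y=q_y+t(y)(\nu_1\cdot x)(\nu_2\cdot x)$, where $t(y)$ is a root of a quadratic equation with $C^\beta$ coefficients. The root is simple because the angle is acute. Thus $t\in C^\beta(G)$, and $t=0$ on $G\cap\Gamma'$. We claim that
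\begin{equation}\label{bv}
|\varphi(x)-\ell_y(x)-P_y(x-y)|\le C|x-y|^{2+\beta}\qquad\text{for all }x\in\p\Om .
\end{equation}
On $F_1\cup F_2$ this is Taylor's formula. If $x$ lies on another facet $F$, we need in addition that $|t(y)|\le C|x-y|^\beta$. This is clear if $F\cap G=\emptyset$. Otherwise, by \eqref{hof}, there is a point of $F\cap G\subset\Gamma'$ within $C|x-y|$ of $y$, and $t$ vanishes there.

\smallskip\noindent{\it Step 2: comparison.} Let $a=\min\{\beta,2(\omega-2)\}$. Then $a\neq\omega-2$, the exponent in Lemma \ref{psi} is $\alpha=\min\{\beta,\omega-2\}$, and $a\le2\alpha$. We have
$$\det D^2\big(\tfrac12|x|^2\pm\eps\psi\big)=1\pm\eps\Delta\psi+O(\eps^2|x|^{2\alpha}).$$
So for a fixed small $\eps$, the functions $\frac12|x|^2\pm\eps\psi$ are convex in $W\cap B_1$, and
$$\det D^2\big(\tfrac12|x|^2+\eps\psi\big)\le1-\tfrac\eps2|x|^a,\qquad\det D^2\big(\tfrac12|x|^2-\eps\psi\big)\ge1+\tfrac\eps2|x|^a .$$

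Choose a linear map $T$ with $P_y(Tx)=|x|^2/2$ and $T^{-1}(\Om-y)\subset W$. The norms of $T$ and $T^{-1}$ are bounded uniformly in $y$. Consider
$$\hat u(x)=r^{-2}(u-\ell_y)(y+rTx)\qquad\text{in }\hat\Om=r^{-1}T^{-1}(\Om-y).$$
In $\hat\Om\cap B_1$ we have $|\det D^2\hat u-1|\le Cr^\beta|x|^a$. On $\p\hat\Om\cap B_1$, \eqref{bv} gives $|\hat u-\frac12|x|^2|\le Cr^\beta|x|^{2+a}$. Since $u\in C^2(\ov\Om)$, we also have $\hat u-\frac12|x|^2\to0$ on $\hat\Om\cap\p B_1$ as $r\to0$, uniformly in $y$. Hence, for one small $r$ independent of $y$, the comparison principle gives $|\hat u-\frac12|x|^2|\le\eps\psi$ in $\hat\Om\cap B_1$. Therefore
\begin{equation}\label{unif}
|u(x)-\ell_y(x)-P_y(x-y)|\le C|x-y|^{2+\alpha}\qquad\text{for all }y\in\Gamma,\ x\in\Om .
\end{equation}

\smallskip\noindent{\it Step 3: conclusion.} Let $x\in\Om$ and let $y\in\Gamma$ be a nearest point. By \eqref{lin}, \eqref{sch} and \eqref{unif},
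$$|D^2u(x)-D^2P_y|\le Cd(x)^\alpha,\qquad[D^2u]_{\alpha,U'_x}\le C .$$
For $y,y'\in\Gamma$, we compare the two expansions \eqref{unif} on a ball in $\Om\cap B_{|y-y'|}(y)$ of radius comparable to $|y-y'|$. This gives $|D^2P_y-D^2P_{y'}|\le C|y-y'|^\alpha$.

Now let $x,x'\in\Om$. If $x'\in U'_x$, the second estimate above bounds $|D^2u(x)-D^2u(x')|$ by $C|x-x'|^\alpha$. Otherwise $d(x)+d(x')\le C|x-x'|$, and the other two estimates give the same bound. This proves (ii).

For (iii), part (i) gives $\theta=\max\theta_G(y)$. By continuity there are a ridge $G$ and a point $y\in G\setminus\Gamma'$ with $\gamma_y=\pi/\theta_G(y)<2+\alpha$. If $u^t\in C^{2,\alpha}(\ov\Om)$, then its remainder in \eqref{exp} is $O(|x-y|^{2+\alpha})$. By Theorem \ref{T2}(ii), this happens for at most one $t$.
\end{proof}

\begin{rem}
Theorems \ref{T2} and \ref{T4} also give a pointwise criterion. Suppose there is a subsolution $\uu\not\equiv u$, and let $y\in\Gamma'$. Then $u$ has a second order Taylor polynomial at $y$ if and only if $D^2\varphi(y)>0$, $\det D^2\varphi(y)=f(y)$ and $\gamma(q_y)\ge2$. The last condition says that the first Dirichlet eigenvalue of the spherical section of $V_y$, in the metric $D^2\varphi(y)$, is at least $2n$. In all other cases $H_y$ is not a polynomial.
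\end{rem}

\end{document}
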